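\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Span}{\mathrm{Span}}
\newcommand{\spantwo}{\mathbf{Span}_2}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Prst}{\mathrm{Pr}^{L}_{\mathrm{st}}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
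\newcommand{\et}{\text{\'et}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title{Rigidity of six functor formalisms via norm maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the exceptional pushforwards of a motivic coefficient system are determined by its pullback functors alone. For these systems, this removes the properness and \'etaleness hypotheses from the uniqueness theorem conjectured by Scholze and proved by Dauser--Kuijper. For the stable motivic homotopy category over a base $B$, we show that the six-functor formalisms with the given pullbacks form the space $\Pic(\SH(B))$. Thus the pullbacks and the unit determine all six operations.

We also prove unconditional uniqueness for \'etale $\mathbb{Z}/\ell^k$-sheaves, with $\ell$ not necessarily invertible, and show that it fails for general inputs to the Liu--Zheng construction on schemes.
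\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Background}

Fix a nonempty noetherian scheme $B$ of finite dimension. Let $\Sch$ be the category of $B$-schemes of finite type, and let $E$, $P$ and $I$ be the separated morphisms, the proper morphisms and the open immersions. Following \cite{Mann,Scholze}, a \emph{three-functor formalism} is a lax symmetric monoidal functor
\[
D\colon\Span(\Sch,E)\to\Cat.
\]
It consists of pullbacks, exceptional pushforwards and tensor products. It is a \emph{six-functor formalism} if these have right adjoints. We call the restriction $D^*\colon\Sch^{\op}\to\Cat$, with the tensor products forgotten, the \emph{pullback presheaf} of $D$.

The standard examples start from a functor $T\colon\Sch^{\op}\to\CAlg(\Cat)$ which is \emph{biadjointable}. This means that $j^*$ has a left adjoint $j_\sharp$ for $j\in I$, that $p^*$ has a right adjoint $p_*$ for $p\in P$, that these adjoints satisfy base change and the projection formula, and that the exchange maps $j_\sharp p'_*\to p_*j'_\sharp$ are invertible. The construction of Liu--Zheng and Mann \cite{LZ,Mann} extends such a $T$ to a formalism with $(pj)_!=p_*j_\sharp$. We call it the \emph{standard extension}.

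Dauser and Kuijper \cite[Question 1.1]{DK} ask under which conditions this extension is unique. Confirming a conjecture of Scholze, they prove uniqueness among the extensions in which proper morphisms are cohomologically proper and open immersions are cohomologically \'etale. Cnossen--Lenz--Linskens \cite{CLL} prove uniqueness among $2$-functors, in which the corresponding adjunctions are part of the data. Carmeli--Kapon--Nissan \cite{CKN} show that the $2$-functor can be recovered from the properness and \'etaleness conditions, even in the absence of compactifications.

Each of these results assumes that the unknown pushforward is adjoint to pullback along $P$ and $I$. The definition of a formalism requires no such thing. The non-uniqueness found in \cite{DK} comes from untruncated morphisms, and so does not concern schemes. This leaves the unconditional form of the question.

\begin{question}\label{question}
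Is the standard extension of \'etale sheaves, or of motivic spectra, the only one? How much of a six-functor formalism is determined by its pullback presheaf?
\end{question}

\subsection{Main results}

By a \emph{motivic coefficient system} we mean a functor $T\colon\Sch^{\op}\to\CAlg(\Prst)$ in which smooth pullbacks have left adjoints satisfying base change and the projection formula, and which satisfies localization, $\Aff^1$-invariance and Tate stability \cite{Ayoub,CD,DG}. Examples are $\SH$, modules over a commutative algebra in $\SH(B)$, and $D((-)_{\et},\mathbb{Z}/n)$ for $n$ invertible on $B$.

Our main theorem answers Question \ref{question} for all of these.

\begin{main}\label{main:A}
Let $T$ be a motivic coefficient system, and let $D$ be any three-functor formalism with the same pullback presheaf as $T$. Then every proper morphism is $D$-proper and every open immersion is $D$-\'etale. Consequently:
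\begin{enumerate}
\item The functor $\Span(\Sch,E)\to\Cat$ underlying $D$ is equivalent to the one underlying the standard extension of $T$, by a unique equivalence that is the identity on $\Sch^{\op}$.
\item The space of all three-functor formalisms extending $T$, with its tensor product, is contractible.
\end{enumerate}
\end{main}

The pushforwards of $D$ are not assumed to be exact. In (1), the tensor product of $D$ need not be related to that of $T$. For $\SH$, the tensor product is determined as well.

\begin{main}\label{main:B}
Taking the unit object gives an equivalence
\[
\{\text{six-functor formalisms with pullback presheaf }\SH\}\xrightarrow{\ \sim\ }\Pic(\SH(B)).
\]
In particular, the space of those whose unit is the sphere spectrum is contractible.
\end{main}

The functor $Rf_!$ of \cite[Exp.~XVII]{SGA4} is defined for all torsion coefficients. When their order is not invertible, both $\Aff^1$-invariance and Poincar\'e duality fail. Uniqueness nevertheless holds.

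\begin{main}\label{main:C}
Let $\ell$ be any prime and let $\Lambda=\mathbb{Z}/\ell^k$. The space of six-functor formalisms extending $X\mapsto D(X_{\et},\Lambda)$, with its tensor product, is contractible.
\end{main}

Finally, biadjointability alone does not imply uniqueness, even on schemes.

\begin{main}\label{main:D}
There is a biadjointable functor $\Sch^{\op}\to\CAlg(\Prst)$ which extends to two inequivalent six-functor formalisms.
\end{main}

\subsection{Outline of the proof}

\subsubsection*{Pushforwards as algebraic structure}

The point of view comes from \cite{CKN}. There, the pushforwards of a formalism are regarded as a monoidal structure, indexed by $E$, on the pullback presheaf. Being cartesian along $P$ and cocartesian along $I$ are properties of this structure, tested by norm maps built from the diagonal. We write $f_?$ for the unknown pushforward. Our task is to show that the norm $\nu_f\colon f_?\to f_*$ is invertible for every proper $f$.

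For closed immersions this follows from localization. The extension theorem of \cite{CKN} needs no factorization of the morphisms in $E$, so we may apply it at this stage, to closed immersions alone. It makes the norms of all proper morphisms compatible with base change, composition and tensor products, before we know that they are invertible.

\subsubsection*{Splitting the norm}

Consider a symmetric monoidal structure $\boxplus$ with unit $0$ on an additive category. The comparison $M\boxplus N\to M\times N$ is split surjective, since the isomorphism from the coproduct to the product factors through it. It need not be invertible, as $M\oplus N\oplus(M\otimes N)$ shows. It is invertible, however, as soon as some other monoidal structure distributes over $\boxplus$.

We prove a geometric form of this observation. For $f\colon\PP^1_B\to B$, the purity isomorphism between $f_\sharp$ and a twist of $f_*$ factors through $\nu_f$. Hence $\nu_f$ is split surjective, and the projection formula forces it to be invertible. A d\'evissage then treats all proper morphisms. In characteristic $\ell$, where purity fails, we use Artin--Schreier classes instead.

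For Theorem \ref{main:B}, we observe that the smooth projection formula for an unknown tensor product follows from a condition on pullbacks and pushforwards only. We then use a universal property of $\SH$.

\subsection{Linear overview}

In Section \ref{sec:recognition}, we prove that purity implies properness, in any three-functor formalism on any category. In Section \ref{sec:schemes}, we specialize to schemes and reduce to the projective line. In Section \ref{sec:SH}, we classify the tensor products on $\SH$ satisfying the smooth projection formula. Section \ref{sec:proofs} contains the proofs of the four theorems.

\subsection{Conventions}

Categories are $\infty$-categories, and $\Cat$ is taken large enough to contain the presentable ones. A space of structures on a given object is the fiber of the forgetful map between cores.

We write $f_\sharp$ and $f_*$ for the left and right adjoints of $f^*$. We write $f_?$ for the pushforward of an arbitrary formalism and reserve $f_!$ for standard ones. For $f\colon X\to S$, the projections and the diagonal of $X\times_SX$ are $\pi_1,\pi_2$ and $\Delta$.

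\section{Recognition principle for proper morphisms.}\label{sec:recognition}

In this section, we give a condition on the pullback presheaf of a formalism $D$ which forces a morphism to be $D$-proper (Theorem \ref{thm:pure}). Section \ref{subsec:norms} establishes the compatibilities of norm maps, Section \ref{subsec:unit} reduces properness to a statement about the unit, and Section \ref{subsec:pure} verifies that statement.

\subsection{Norm maps of separated morphisms}\label{subsec:norms}

\begin{setup}
Let $C$ be a category with finite products, and let $E\subset C$ be a wide subcategory stable under base change. Let $D\colon\Span(C,E)\to\Cat$ be lax symmetric monoidal. We call a wide subcategory $Q\subset E$ \emph{admissible} if it is stable under base change, is left cancellable, and consists of truncated morphisms.
\end{setup}

We recall the definitions of \cite[\S 2.1]{CKN}, which follow the inductive pattern of \cite{HL} and \cite[Lecture VI]{Scholze}. Let $f\colon X\to S$ and its diagonal lie in $E$. Given an adjunction $\Delta^*\dashv\Delta_?$, its unit defines
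\begin{equation}\label{eq:counit}
c_f\colon f^*f_?\simeq\pi_{2?}\pi_1^*\to\pi_{2?}\Delta_?\Delta^*\pi_1^*\simeq\id.
\end{equation}
For admissible $Q$, the functor $D$ is \emph{$Q$-right adjointed} if $c_q$ is the counit of an adjunction $q^*\dashv q_?$ for every $q\in Q$. Here $c_q$ is defined by induction on the truncation level, starting with isomorphisms. Left adjointedness is defined dually. Being \emph{$(P,I)$-adjointed} means being $P$-right and $I$-left adjointed.

\begin{theorem}[{\cite[Theorems A and B]{CKN}}]\label{thm:CKN}
Let $P,I\subset E$ be admissible. Restriction along $\Span(C,E)\to\spantwo(C,E)^P_I$ identifies $2$-functors to the $2$-category of categories with $(P,I)$-adjointed functors. The same holds for lax symmetric monoidal functors.
\end{theorem}

When $P=Q$ and $I$ consists of the isomorphisms, we write $\spantwo(C,E)^Q$. A $2$-morphism from a span with apex $W$ to a span with apex $W'$ is then a morphism of spans $W'\to W$ lying in $Q$.

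From now on, we fix an admissible $Q$ for which $D$ is $Q$-right adjointed. The class of isomorphisms is always a possible choice.

\begin{definition}
A morphism $f\in E$ is \emph{$Q$-separated} if its diagonal lies in $Q$. In this case $c_f$ is defined by \eqref{eq:counit}. If $f_*$ exists, the \emph{norm} $\nu_f\colon f_?\to f_*$ is the map adjoint to $c_f$.

A $Q$-separated morphism $f$ is \emph{$D$-proper} if $c_{f'}$ is the counit of an adjunction for every base change $f'$ of $f$. When the functors $f'_*$ exist, this says that all the $\nu_{f'}$ are invertible.
\end{definition}

The $Q$-separated morphisms contain $Q$ and are closed under base change, composition and products.

\begin{lemma}\label{lem:compat}
Let $f\colon X\to S$ be $Q$-separated.
\begin{enumerate}
\item[(a)] Let $f'\colon X'\to S'$ be a base change of $f$, with projection $g'\colon X'\to X$. The equivalence $g'^*f^*f_?\simeq f'^*f'_?g'^*$ identifies $g'^*c_f$ with $c_{f'}g'^*$.
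\item[(b)] If $g\colon Y\to X$ is $Q$-separated, then $c_{fg}\simeq c_g\circ(g^*c_fg_?)$.
\item[(c)] For $M\in D(X)$ and $N\in D(S)$, the projection formula identifies $c_f(M\otimes f^*N)$ with $c_f(M)\otimes f^*N$.
\item[(d)] For $M,N\in D(X)$, the following two composites, induced by $c_f$, are naturally homotopic:
\begin{align*}
f_?M\otimes f_?N&\simeq f_?(M\otimes f^*f_?N)\to f_?(M\otimes N),\\
f_?M\otimes f_?N&\simeq f_?(f^*f_?M\otimes N)\to f_?(M\otimes N).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:CKN}, $D$ extends to a lax symmetric monoidal $2$-functor on $\spantwo(C,E)^Q$. The transformation $c_f$ is the image of the $2$-morphism $\Delta$ from the span $X\leftarrow X\times_SX\to X$ to the identity span.

Each assertion therefore compares the images of two $2$-morphisms. In (c) and (d), these images are evaluated at $M\boxtimes N$, and we use that $\boxtimes$ is natural for $2$-morphisms. In each case the two morphisms of spans agree:
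\begin{itemize}
\item In (a), both are the graph $X'\to X\times_SX'$ of $g'$.
\item In (b), both are the composite $Y\to Y\times_XY\to Y\times_SY$.
\item In (c), both are $\Delta\colon X\to X\times_SX$, between spans from $X\times S$ to $X$.
\item In (d), both are $\Delta\colon X\to X\times_SX$, between spans from $X\times X$ to $S$.\qedhere
\end{itemize}
\end{proof}

Passing to adjoints in (a) and (b) gives the following.

\begin{corollary}\label{cor:norms}
Assume that the right adjoints below exist.
\begin{enumerate}
\item[(a)] For the base change $f'$ of $f$ along $g\colon S'\to S$, the following square commutes, where the bottom arrow is the Beck--Chevalley map:
\[
\begin{tikzcd}
g^*f_?\ar[r,"\sim"]\ar[d,"g^*\nu_f"']&f'_?g'^*\ar[d,"\nu_{f'}"]\\
g^*f_*\ar[r]&f'_*g'^*.
\end{tikzcd}
\]
\item[(b)] For composable $Q$-separated morphisms, $\nu_{fg}\simeq(\nu_fg_*)\circ(f_?\nu_g)$. In particular, if $\nu_g(M)$ is invertible, then $\nu_{fg}(M)$ is invertible if and only if $\nu_f(g_*M)$ is.
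\end{enumerate}
\end{corollary}

\subsection{The unit criterion}\label{subsec:unit}

The next criterion is essentially that of Scholze \cite[Lecture VI]{Scholze} and Heyer--Mann \cite[\S 4.6]{HM}. We include a proof, since we need it for three-functor formalisms with no further assumptions.

\begin{proposition}\label{prop:unit}
Let $f\colon X\to S$ be $Q$-separated. Suppose that there is a map $u\colon\one_S\to f_?\one_X$ with $c_f(\one_X)\circ f^*u\simeq\id$. Then $f$ is $D$-proper.

When $f_*$ exists, the hypothesis says that the unit $\one_S\to f_*\one_X$ lifts along $\nu_f(\one_X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compat}(a), the hypothesis is stable under base change. It therefore suffices to show that $c_f$ is a counit. Define
\[
\eta_N\colon N\xrightarrow{u\otimes N}f_?\one_X\otimes N\simeq f_?f^*N.
\]
By Lemma \ref{lem:compat}(c), the composite $c_f(f^*N)\circ f^*\eta_N$ is $(c_f(\one_X)\circ f^*u)\otimes f^*N$. This is the identity.

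The composite $f_?c_f(M)\circ\eta_{f_?M}$ is $u\otimes f_?M$ followed by the first map of Lemma \ref{lem:compat}(d) for the pair $(\one_X,M)$. Replace that map by the second one. By naturality of the projection formula, the composite becomes
\[
f_?\bigl((c_f(\one_X)\circ f^*u)\otimes M\bigr),
\]
which is again the identity. Thus both triangle identities hold.
\end{proof}

\subsection{Purity implies properness}\label{subsec:pure}

The following is a slight weakening of the notion of purity in \cite[\S 2.4]{CD}. It depends only on the pullback presheaf.

\begin{definition}\label{def:pure}
A morphism $f\colon X\to S$ in $E$ is \emph{pure} if the following conditions hold.
\begin{enumerate}
\item The functors $f^*,\pi_1^*,\pi_2^*$ have both adjoints, $\Delta^*$ has a right adjoint, and the Beck--Chevalley map $f^*f_*\to\pi_{2*}\pi_1^*$ is invertible.
\item The functor $\Sigma_f:=\pi_{1\sharp}\Delta_*$ is essentially surjective.
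\item The map $f_\sharp\simeq f_\sharp\pi_{2*}\Delta_*\to f_*\Sigma_f$ is invertible. Here the exchange map $f_\sharp\pi_{2*}\to f_*\pi_{1\sharp}$ is adjoint to $\pi_{2*}\to\pi_{2*}\pi_1^*\pi_{1\sharp}\simeq f^*f_*\pi_{1\sharp}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:pure}
Every pure $Q$-separated morphism is $D$-proper.
\end{theorem}

\begin{proof}
Let $f\colon X\to S$ be such a morphism. For $K\in D(X\times_SX)$, consider the diagram
\[
\begin{tikzcd}
\pi_{2?}K\ar[r]\ar[d,"\nu_{\pi_2}"']&\pi_{2?}\pi_1^*\pi_{1\sharp}K\ar[d,"\nu_{\pi_2}"]&f^*f_?\pi_{1\sharp}K\ar[l,"\sim"']\ar[d,"f^*\nu_f"]\\
\pi_{2*}K\ar[r]&\pi_{2*}\pi_1^*\pi_{1\sharp}K&f^*f_*\pi_{1\sharp}K.\ar[l,"\sim"']
\end{tikzcd}
\]
The left square commutes by naturality, and the right one by Corollary \ref{cor:norms}(a). The adjunction $f_\sharp\dashv f^*$ turns it into a commutative square
\[
\begin{tikzcd}
f_\sharp\pi_{2?}K\ar[r]\ar[d,"f_\sharp\nu_{\pi_2}"']&f_?\pi_{1\sharp}K\ar[d,"\nu_f"]\\
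f_\sharp\pi_{2*}K\ar[r]&f_*\pi_{1\sharp}K.
\end{tikzcd}
\]

Take $K=\Delta_*M$. The bottom arrow is invertible by purity. The norms of $\Delta$ and of $\pi_2\Delta=\id$ are invertible, so the left arrow is invertible by Corollary \ref{cor:norms}(b). Hence $\nu_f(\Sigma_fM)$ has a section.

Now choose $M$ with $\Sigma_fM\simeq\one_X$. Then $\nu_f(\one_X)$ has a section, and Proposition \ref{prop:unit} applies.
\end{proof}

The last square plays a role similar to that of the norm diagram of a functor in \cite[\S 3.2]{CSY}.

\section{Formalisms on schemes.}\label{sec:schemes}

We now return to $(\Sch,E)$. We treat immersions in Section \ref{subsec:immersions} and reduce all proper morphisms to the projective line in Section \ref{subsec:reduction}. Section \ref{subsec:charl} treats the projective line for \'etale sheaves with arbitrary $\ell$.

\subsection{Immersions}\label{subsec:immersions}

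\begin{definition}
A presheaf $D^*$ of stable categories and exact functors on $\Sch$ is \emph{localizing} if the following conditions hold.
\begin{enumerate}
\item[(L1)] For $p\in P$, the functor $p_*$ exists and commutes with base change.
\item[(L2)] For $j\in I$, the functor $j_\sharp$ exists and commutes with base change.
\item[(L3)] We have $D(\emptyset)=0$. For a closed immersion $i$ with open complement $j$, the pair $(i^*,j^*)$ is conservative.
\end{enumerate}
\end{definition}

For such $i$ and $j$, base change gives $i^*i_*\simeq\id$, $j^*j_\sharp\simeq\id$, $j^*i_*=0$ and $i^*j_\sharp=0$. By (L3), there are cofiber sequences
\begin{equation}\label{eq:localization}
j_\sharp j^*M\to M\to i_*i^*M.
\end{equation}

For the rest of this section, $D$ is a three-functor formalism whose pullback presheaf is localizing.

\begin{lemma}\label{lem:immersions}
Every $f_?$ preserves zero objects. Moreover, $D$ is right adjointed for closed immersions and left adjointed for open immersions.
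\end{lemma}

\begin{proof}
Take $Q$ to be the isomorphisms, so that immersions are $Q$-separated. Let $e\colon\emptyset\to X$. Since $D(\emptyset)=0$, the zero map $\one_X\to e_?0$ satisfies the hypothesis of Proposition \ref{prop:unit}. Thus $e_?$ is a right adjoint, and $e_?0=0$. For $f\colon X\to S$ in $E$, it follows that $f_?0\simeq(fe)_?0=0$.

Let $i$ and $j$ be complementary closed and open immersions. Base change now gives $j^*i_?=0$ and $i^*j_?=0$. The norm $i_?\to i_*$ is inverted by $i^*$, because $c_i$ and the counit $i^*i_*\to\id$ are invertible. It is inverted by $j^*$, because both sides become zero. Hence it is invertible by (L3). The dual argument applies to the norm $j_\sharp\to j_?$.
\end{proof}

From now on, $Q$ is the class of closed immersions. Every morphism in $E$ is then $Q$-separated, and every proper morphism $f\colon X\to S$ has a norm.

By (L1) and Corollary \ref{cor:norms}(a), the pullback of $\nu_f(M)$ along $S'\to S$ is the norm of $X\times_SS'\to S'$ at the pullback of $M$. By (L3), the invertibility of $\nu_f(M)$ can therefore be checked over a closed subscheme of $S$ and over its complement. We use this repeatedly.

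\subsection{Reduction to the projective line}\label{subsec:reduction}

Reductions to $\PP^1$ are familiar from proofs of Poincar\'e duality; see for example \cite{Zavyalov}. The additional difficulty here is that $f_?$ is not known to be exact.

\begin{proposition}\label{prop:reduction}
Suppose that $\PP^1_B\to B$ is $D$-proper, and that one of the following conditions holds.
\begin{enumerate}
\item[(i)] Every $f_?$ is exact.
\item[(ii)] For every $X$, pullback along $a\colon\Aff^1_X\to X$ is fully faithful.
\end{enumerate}
Then $D$ is $(P,I)$-adjointed.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:immersions}, it remains to show that $\nu_f$ is invertible for every proper $f\colon X\to S$. Let $\mathcal{N}\subset D(X)$ be the full subcategory of objects at which $\nu_f$ is invertible. It contains $0$ and is closed under retracts.

\emph{Step 1. Let $j\colon U\to X$ be an affine open that maps into an affine open of $S$. Then $j_\sharp N\in\mathcal{N}$ for every $N\in D(U)$.}

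For some $n$, the $S$-scheme $U$ is closed in an open subscheme $V$ of $Y=(\PP^1_S)^n$. The projection $y\colon Y\to S$ is a composite of base changes of $\PP^1_B\to B$, so $\nu_y$ is invertible.

Let $X'$ be the schematic closure of $U$ in $X\times_SY$. It comes with an open immersion $j'\colon U\to X'$ and proper maps $g\colon X'\to X$ and $h\colon X'\to Y$. The inclusions $U\subset g^{-1}(U)$ and $U\subset h^{-1}(V)$ are closed and schematically dense, hence equalities.

Put $M'=j'_\sharp N$. Over $U$ the map $g$ is an isomorphism, and over the complement of $U$ the object $M'$ vanishes. Thus $\nu_g(M')$ is invertible. Over $V$ the map $h$ is a closed immersion, and over the complement of $V$ the object $M'$ vanishes. Thus $\nu_h(M')$ is invertible.

Since $fg=yh$, two applications of Corollary \ref{cor:norms}(b) show that $g_*M'\in\mathcal{N}$. Finally, $g_*M'\simeq j_\sharp N$ by (L1) and \eqref{eq:localization}.

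\emph{Step 2. The subcategory $\mathcal{N}$ is closed under fibers.}

This is clear under (i), so assume (ii). Let $\varphi\colon M\to N$ be a morphism in $\mathcal{N}$. We realize its fiber as a retract of a pushforward from $\PP^1_X$.

Let $q\colon\PP^1_X\to X$ be the projection, with sections $i_0$ and $i_\infty$, and let $k\colon\Aff^1_X\to\PP^1_X$ be the complement of $i_\infty$. Define
\[
G=\fib\bigl(k_\sharp a^*N\oplus i_{0*}M\to i_{0*}N\bigr),
\]
using restriction to $0$ on the first summand and $\varphi$ on the second. The restrictions of $G$ to $\mathbb{G}_{m,X}$, to $0$ and to $\infty$ are the pullback of $N$, the object $M$, and zero. Hence the norm of $f'\colon\PP^1_X\to\PP^1_S$ is invertible at $G$.

The norms of $q$ and of $\PP^1_S\to S$ are invertible. Factoring $\PP^1_X\to S$ in the two evident ways, Corollary \ref{cor:norms}(b) gives $q_*G\in\mathcal{N}$. Moreover,
\[
q_*G\simeq\fib\bigl(N'\oplus M\xrightarrow{(\epsilon,\varphi)}N\bigr),\qquad N':=q_*k_\sharp a^*N,
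\]
where $\epsilon$ is restriction to $0$.

We claim that $\epsilon=0$. Let $\psi\colon q^*N'\to k_\sharp a^*N\to q^*N$ be the composite of the two counits. Then $i_0^*\psi=\epsilon$ and $i_\infty^*\psi=0$. Both sections lie in $\PP^1_X\setminus\{1\}\cong\Aff^1_X$, where $\psi$ is pulled back from $X$ by (ii). This proves the claim. Thus $\fib(\varphi)$ is a retract of $q_*G$, and it lies in $\mathcal{N}$.

\emph{Step 3. We have $\mathcal{N}=D(X)$.}

Cover $X$ by opens $j_r\colon U_r\to X$, $1\leq r\leq m$, as in Step 1. We show by induction on $r$ that $\mathcal{N}$ contains every $M$ that vanishes on the reduced complement of $U_1\cup\dots\cup U_r$. For $r=0$, such an $M$ is zero.

For $r>0$, the cofiber $M''$ of $j_{r\sharp}j_r^*M\to M$ vanishes outside $U_1\cup\dots\cup U_{r-1}$, so it lies in $\mathcal{N}$. Since
\[
M\simeq\fib\bigl(M''\to j_{r\sharp}j_r^*M[1]\bigr),
\]
Steps 1 and 2 give $M\in\mathcal{N}$.
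\end{proof}

\subsection{The projective line in characteristic \texorpdfstring{$\ell$}{l}}\label{subsec:charl}

Let $\Lambda=\mathbb{Z}/\ell^k$. The functor $X\mapsto D(X_{\et},\Lambda)$ is biadjointable and localizing, and its standard extension is a six-functor formalism. Over $B[1/\ell]$ it is a motivic coefficient system, and the projective line is pure. See \cite[Exp.~XII, XVII, XVIII]{SGA4} and, for unbounded complexes, \cite{CDet,LZ}.

\begin{proposition}\label{prop:etale}
Suppose that $D$ extends $D((-)_{\et},\Lambda)$, with its tensor product, and that every $f_?$ is exact. Then $\PP^1_B\to B$ is $D$-proper.
\end{proposition}

We first prove a vanishing result.

\begin{lemma}\label{lem:AS}
Let $D$ be as in Proposition \ref{prop:etale}, let $S\in\Sch$ be an $\FF_\ell$-scheme, and let $a\colon\Aff^1_S\to S$. Then $a_?\Lambda=0$.
\end{lemma}

\begin{proof}
Let $F$ denote the constant sheaf $\FF_\ell$, regarded as a $\Lambda$-module. By exactness, it suffices to show that $a_?F=0$.

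For a function $h$ on an $\FF_\ell$-scheme, let $\alpha(h)\colon F\to F[1]$ be the class of the torsor $y^\ell-y=h$. It is additive in $h$ and compatible with pullback.

Let $b\colon\Aff^2_S\to\Aff^1_S$ be the map $(x,t)\mapsto t$. It is the base change of $a$ along itself, so $b_?(F[i])\simeq a^*a_?(F[i])$. Put
\[
\theta=a_?\alpha(x)\colon a_?F\to a_?(F[1]),\qquad
\tau_i=b_?(\alpha(t)[i]).
\]
Base change identifies $b_?\alpha(x)$ with $a^*\theta$.

Fix a geometric point $s$ of $S$, and let $V_i$ be the stalk of $a_?(F[i])$ at $s$. By the projection formula, $V_i\simeq(a_?\Lambda)_s\otimes_\Lambda\FF_\ell[i]$ is a complex of $\FF_\ell$-vector spaces, and the restriction of $\tau_i$ to $\Aff^1_s$ is $V_i\otimes_{\FF_\ell}\alpha(t)$. This restriction is adjoint to
\[
V_i\to R\Gamma(\Aff^1_s,V_i)[1]\simeq V_i\otimes_{\FF_\ell}R\Gamma(\Aff^1_s,\FF_\ell)[1],
\]
which is split injective because $\alpha(t)\neq0$ on $\Aff^1_s$. We conclude:
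\begin{equation}\label{eq:cancel}
\text{if $\varphi\colon V\to V_i$ in $D(\Lambda)$ satisfies $\tau_i\circ a^*\varphi=0$ on $\Aff^1_s$, then $\varphi=0$.}
\end{equation}

The composite $\alpha(t)[1]\circ\alpha(x)$ comes from $H^2(\Aff^2_{\FF_\ell},\FF_\ell)$, which vanishes by the Artin--Schreier sequence. Applying $b_?$ gives $\tau_1\circ a^*\theta=0$. By \eqref{eq:cancel}, the stalk $\theta_s$ is zero.

The automorphism $(x,t)\mapsto(x+t,t)$ commutes with $b$. Hence the arrow
\[
b_?\alpha(x+t)=a^*\theta+\tau_0
\]
is isomorphic to the arrow $b_?\alpha(x)=a^*\theta$. Restricting to $\Aff^1_s$, we find that $\tau_0=0$ there. Taking $\varphi=\id$ in \eqref{eq:cancel} gives $V_0=0$. Thus all stalks of $a_?F$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:etale}]
Let $f$ denote the projection of the projective line. By Proposition \ref{prop:unit}, it suffices to show that $\nu_f(\Lambda)$ is invertible. We check this over $B[1/\ell]$ and over $S=B\otimes\FF_\ell$. Over $B[1/\ell]$, it follows from Theorem \ref{thm:pure}.

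Over $S$, let $j\colon\Aff^1_S\to\PP^1_S$ be the complement of $i_\infty$, and consider the cofiber sequence $j_\sharp\Lambda\to\Lambda\to i_{\infty*}\Lambda$. The norm $\nu_f$ is invertible at the last term by Corollary \ref{cor:norms}(b), since $fi_\infty=\id$.

At the first term, the source of $\nu_f$ is $a_?\Lambda=0$, by Lemmas \ref{lem:immersions} and \ref{lem:AS}. Its target vanishes by proper base change, since $R\Gamma(\PP^1_s,\Lambda)=\Lambda$ for a geometric point $s$ of characteristic $\ell$. By exactness, $\nu_f(\Lambda)$ is invertible.
\end{proof}

\section{Tensor products on \texorpdfstring{$\SH$}{SH}.}\label{sec:SH}

In this section, we classify the tensor products on the presheaf $\SH$ which preserve colimits and satisfy the smooth projection formula (Proposition \ref{prop:tensor}). The input is a non-monoidal variant of the universal property of Robalo and Drew--Gallauer \cite{Robalo,DG}. The deduction is modeled on the uniqueness of the smash product of spectra \cite[\S 4.8.2]{HA}. Throughout this section, $\otimes$ and $\one$ denote the usual structure on $\SH$.

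\subsection{Linear endomorphisms}

Consider presheaves on $\Sch$ with values in $\mathrm{Pr}^L$ whose smooth pullbacks have left adjoints satisfying base change. We call a morphism between two such presheaves \emph{linear} if its components preserve colimits and it commutes with $f_\sharp$ for all smooth $f$. We write $\Lin(-,-)$ for the full subcategory of linear morphisms in the category of all morphisms of presheaves.

\begin{lemma}\label{lem:linear}
Evaluation at $\one$ is an equivalence $\Lin(\SH,\SH)\to\SH(B)$.
\end{lemma}

\begin{proof}
The functor is essentially surjective, since $-\otimes d$ is linear for every $d\in\SH(B)$. We prove that it is fully faithful.

Let $\Sm_X$ be the category of smooth $X$-schemes of finite type. The presheaf $X\mapsto\Sm_X$ is the free cocompletion of the point under colimits indexed by smooth morphisms; see \cite[Theorem 7.1.13]{MW} and \cite[\S 3.2]{CKN}. Thus evaluation at $B$ identifies $\SH(B)$ with the category of morphisms $\Sm\to\SH$ that commute with all $f_\sharp$.

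Let $\mathrm{H}_\bullet(X)$ be the category of pointed motivic spaces. It is obtained from presheaves on $\Sm_X$ by localizing and passing to pointed objects. Hence, for a pointed presentable category $A$, the restriction
\[
\Fun^L(\mathrm{H}_\bullet(X),A)\to\Fun(\Sm_X,A)
\]
is fully faithful. Categories of morphisms of presheaves are ends of functor categories, so $\Lin(\mathrm{H}_\bullet,\SH)\to\SH(B)$ is fully faithful. It is therefore an equivalence, with inverse $d\mapsto\Sigma^\infty(-)\otimes d$.

By \cite[\S 2]{Robalo}, the functors $(\Sigma^\infty\PP^1)^{-n}\otimes\Sigma^\infty(-)$ exhibit $\SH$ as the objectwise colimit in $\mathrm{Pr}^L$ of
\[
\mathrm{H}_\bullet\xrightarrow{\PP^1\wedge-}\mathrm{H}_\bullet\xrightarrow{\PP^1\wedge-}\cdots.
\]
All of these morphisms are linear. Thus $\Lin(\SH,\SH)$ is a full subcategory of $\lim_n\Lin(\mathrm{H}_\bullet,\SH)$. The transition functors correspond to $d\mapsto\Sigma^\infty\PP^1\otimes d$ on $\SH(B)$, so they are equivalences. The limit is therefore $\SH(B)$, by projection to $n=0$.
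\end{proof}

\subsection{Linear symmetric monoidal structures}

We call a morphism of presheaves $\SH^{\times n}\to\SH$ \emph{multilinear} if fixing all variables but one, at objects of some $\SH(X)$, always gives a linear morphism of presheaves on $\Sch_{/X}$. Multilinear morphisms are closed under composition.

A commutative monoid structure on $\SH\in\Fun(\Sch^{\op},\Cat)$ is \emph{linear} if its multiplication is multilinear. Equivalently, the multiplication preserves colimits in each variable and satisfies the smooth projection formula.

\begin{proposition}\label{prop:tensor}
Taking the unit identifies the space of linear commutative monoid structures on $\SH$ with $\Pic(\SH(B))$. The structure with unit $u$ is obtained from the usual one by transport along the automorphism $-\otimes u$.
\end{proposition}

\begin{proof}
Let $O(n)$ be the space of multilinear morphisms $\SH^{\times n}\to\SH$, so that $O(0)=\SH(B)^\simeq$.

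By currying, a morphism $\SH\times A\to\SH$ that is linear in the first variable is a morphism from the presheaf $A$ to the presheaf
\[
X\mapsto\Lin(\SH|_{\Sch_{/X}},\SH|_{\Sch_{/X}}).
\]
By Lemma \ref{lem:linear}, applied over each $X$, evaluation at $\one$ identifies this presheaf with $\SH$. Hence inserting $\one$ in the first variable is an inclusion of components $O(n+1)\to O(n)$.

It follows that evaluation at $(\one,\dots,\one)$ is an inclusion of components $O(n)\to O(0)$. It is surjective, since it sends
\[
(M_1,\dots,M_n)\mapsto M_1\otimes\dots\otimes M_n\otimes d
\]
to $d$. Thus it is an equivalence.

A commutative monoid structure with unit $\one$ is the same as a commutative monoid structure on the pointed presheaf $(\SH,\one)$. It is linear exactly when it factors through the suboperad of multilinear operations in the endomorphism operad of this pointed presheaf. This suboperad contains all automorphisms. Its $n$-th space is the fiber of $O(n)\to O(0)$ over $\one$, which is contractible. So it is the commutative operad, and the space of linear structures with unit $\one$ is contractible.

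Transport along $-\otimes u$ gives the same conclusion for every invertible $u$.

Finally, consider any linear structure, with unit $u$. Since $O(2)\simeq O(0)$, its multiplication has the form $(M,N)\mapsto M\otimes N\otimes d$. The unit law gives $u\otimes d\simeq\one$, so $u$ is invertible.
\end{proof}

\section{Proofs of the main theorems.}\label{sec:proofs}

We prove Theorems \ref{main:A} and \ref{main:C} in Section \ref{subsec:AC}, Theorem \ref{main:B} in Section \ref{subsec:B}, and Theorem \ref{main:D} in Section \ref{subsec:D}.

\subsection{Uniqueness of the exceptional pushforward}\label{subsec:AC}

We use two known results. The first is the conditional uniqueness theorem of \cite{DK}. With the definitions used here, it is the combination of Theorem \ref{thm:CKN} and \cite[Theorems A and B]{CLL}, which apply by Nagata's compactification theorem.

\begin{theorem}\label{thm:conditional}
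Restriction to $\Sch^{\op}$ identifies the space of $(P,I)$-adjointed three-functor formalisms with the union of the biadjointable components of $\Fun(\Sch^{\op},\CAlg(\Cat))^\simeq$. Likewise, it identifies the space of $(P,I)$-adjointed functors $\Span(\Sch,E)\to\Cat$ with a union of components of $\Fun(\Sch^{\op},\Cat)^\simeq$.
\end{theorem}

The second is the theorem of Voevodsky, Ayoub and Cisinski--D\'eglise on the motivic six operations; see \cite[Chapter 1]{Ayoub} and \cite[\S 2.4, in particular Theorem 2.4.50]{CD}.

\begin{theorem}\label{thm:motivic}
A motivic coefficient system is biadjointable, its pullback presheaf is localizing, and smooth proper morphisms are pure for it. Its standard extension is a six-functor formalism. In this formalism, if $f'$ is the base change of $f\in E$ along a smooth morphism $g$, then the exchange map $g'^*f^!\to f'^!g^*$ is invertible.
\end{theorem}

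\begin{proof}[Proof of Theorem \ref{main:A}]
By Theorem \ref{thm:motivic}, the pullback presheaf of $D$ is localizing and $\PP^1_B\to B$ is pure. By Lemma \ref{lem:immersions} and Theorem \ref{thm:pure}, this morphism is $D$-proper. Condition (ii) of Proposition \ref{prop:reduction} is the $\Aff^1$-invariance of $T$. Hence $D$ is $(P,I)$-adjointed, which is the first assertion.

This applies in particular to every extension of $T$, including the standard one. Assertions (1) and (2) now follow from Theorem \ref{thm:conditional}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:C}]
In a six-functor formalism with stable values, the functors $f_?$ are left adjoints and hence exact. By Propositions \ref{prop:etale} and \ref{prop:reduction}, every six-functor formalism extending $D((-)_{\et},\Lambda)$ is $(P,I)$-adjointed. By Theorem \ref{thm:conditional}, the space of adjointed extensions is contractible. It contains the standard extension, which is a six-functor formalism.
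\end{proof}

\subsection{Uniqueness of the tensor product}\label{subsec:B}

We need the following criterion from \cite[Lecture VI]{Scholze} and \cite[\S\S 4.4--4.5]{HM}. Let $D$ be a six-functor formalism, and write $f^?$ for the right adjoint of $f_?$. Let $f\colon X\to S$ lie in $E$, and suppose that the exchange map
\begin{equation}\label{eq:suave}
\pi_1^*f^?\one_S\to\pi_2^?f^*\one_S
\end{equation}
is invertible. Then $f$ is \emph{suave}. In particular, $f^*$ has the left adjoint $f_?(f^?\one_S\otimes-)$. This adjunction comes from the $2$-category of kernels over $S$, so it is $D(S)$-linear. Thus $f_\sharp$ satisfies the projection formula.

The condition \eqref{eq:suave} involves the tensor product only through its unit.

\begin{proof}[Proof of Theorem \ref{main:B}]
Let $\mathcal{X}$ be the space of six-functor formalisms with pullback presheaf $\SH$. By Theorem \ref{main:A}, all of them are $(P,I)$-adjointed. By Theorem \ref{thm:conditional}, the forgetful map from $\mathcal{X}$ to the space of commutative monoid structures on the presheaf $\SH$ is therefore an inclusion of components. By Proposition \ref{prop:tensor}, it suffices to show that its image consists of the linear structures.

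Every linear structure is in the image: by Proposition \ref{prop:tensor}, we obtain it by transporting the standard formalism along an automorphism of the presheaf $\SH$.

Conversely, let $D\in\mathcal{X}$, with tensor product $\otimes'$. It preserves colimits in each variable, since it has right adjoints. It remains to prove the projection formula for $\otimes'$ and a smooth morphism $f\colon X\to S$.

Suppose first that $f$ is separated. By Theorem \ref{main:A}(1), the exchange map $\pi_1^*f^?\to\pi_2^?f^*$ of $D$ agrees with that of the standard formalism. By Theorem \ref{thm:motivic}, it is invertible at every object, and in particular at the unit of $\otimes'$. Thus $f$ is suave for $D$, and the projection formula holds.

For general $f$, let $j\colon U\to X$ be an affine open. Both $j$ and $fj$ are smooth and separated. Hence the map
\[
f_\sharp(M\otimes'f^*N)\to f_\sharp M\otimes'N
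\]
is invertible when $M$ lies in the image of $j_\sharp$. By \eqref{eq:localization}, every $M$ is a finite iterated extension of such objects. Both sides are exact in $M$, so the map is always invertible.
\end{proof}

\subsection{Sections with finite support}\label{subsec:D}

We finish with the counterexample. Let $A(X)$ be the abelian category of constructible \'etale sheaves of $\FF_2$-vector spaces on $X$. For $f\colon X\to S$ in $E$, let
\[
f_?F\subset f_!F\subset f_*F
\]
be the subsheaves of sections whose support is finite, respectively proper, over the base. The sheaf $f_!F=R^0f_!F$ is constructible, and hence so is its subsheaf $f_?F$.

\begin{lemma}\label{lem:finite}
Both $f_!$ and $f_?$ extend $A$, with its pullbacks and tensor products, to a three-functor formalism.
\end{lemma}

\begin{proof}
On all \'etale sheaves of $\FF_2$-vector spaces, there are canonical maps
\[
f_*g_*\simeq(fg)_*,\qquad g^*f_*\to f'_*g'^*,\qquad f_*F\boxtimes g_*G\to(f\times g)_*(F\boxtimes G).
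\]
They satisfy the coherence identities of a lax symmetric monoidal pseudofunctor on spans, except that the last two need not be invertible. Pushforward, pullback and $\boxtimes$ preserve monomorphisms, so these identities pass to subfunctors. Since the $A(X)$ are ordinary categories, it suffices to show that the three maps restrict to isomorphisms for $f_!$ and for $f_?$.

For $f_!$, this is the degree zero part of the composition, base change and K\"unneth theorems of \cite[Exp.~XVII]{SGA4}. We check that these isomorphisms respect the subsheaves $f_?F$.

\emph{Composition.} Let $Y\xrightarrow{g}X\xrightarrow{f}S$ lie in $E$. A closed subset $Z\subset Y$ is finite over $S$ if and only if it is finite over $X$ and $g(Z)$ is finite over $S$. This gives $f_?g_?=(fg)_?$.

\emph{Base change.} The stalk of $f_!F$ at a geometric point $s$ is $\Gamma_c(X_s,F)$. A proper morphism with finite fiber over $s$ is finite over a neighborhood of $s$. Hence the stalk of $f_?F$ consists exactly of the finitely supported elements of $\Gamma_c(X_s,F)$. This description is compatible with base change.

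\emph{K\"unneth.} By the preceding paragraph, we may work over an algebraically closed field. An external product of finitely supported sections is finitely supported. Conversely, suppose that
\[
z=\sum_i s_i\otimes t_i\in\Gamma_c(X,F)\otimes\Gamma_c(Y,G)
\]
has finite support, with both families linearly independent. The functionals on $\Gamma_c(Y,G)$ that factor through a stalk at a closed point separate its elements. Applying them to $z$ gives finitely supported sections of $F$, and these span the same space as the $s_i$. So the $s_i$ have finite support, and by symmetry so do the $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:D}]
The functor $A$ is biadjointable. Indeed, $j_\sharp$ is extension by zero, $p_*=p_!$ for proper $p$, and the required isomorphisms are special cases of those for $f_!$ above.

Compose the two formalisms of Lemma \ref{lem:finite} with the symmetric monoidal $2$-functor $K\mapsto\Fun(K^{\op},\mathrm{Sp})$ from small categories to $\Prst$, which acts on functors by left Kan extension. This gives two six-functor formalisms with the same restriction $\Sch^{\op}\to\CAlg(\Prst)$. That restriction is biadjointable, since $2$-functors preserve adjunctions and mates.

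Let $f\colon\PP^1_B\to B$. In $A(B)$, we have $f_!\FF_2=\FF_2$ and $f_?\FF_2=0$. In the first formalism, the pushforward of the unit along $f$ is therefore the unit $\Sigma^\infty_+\mathrm{Hom}(-,\FF_2)$. In the second, it is $\Sigma^\infty_+\mathrm{Hom}(-,0)$. The latter is not equivalent to the unit: its value at $\FF_2$ is one sphere, whereas that of the unit is a sum of at least two. Hence the two formalisms are inequivalent.
\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[Ayo]{Ayoub} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (I)}, Ast\'erisque 314 (2007).

\bibitem[CD16]{CDet} D.-C.~Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).

\bibitem[CD19]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CKN]{CKN} S.~Carmeli, G.~Kapon and N.~Nissan, \emph{Six functor formalisms via internal higher algebra}, arXiv:2609.37520.

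\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[CSY]{CSY} S.~Carmeli, T.~M.~Schlank and L.~Yanovski, \emph{Ambidexterity in chromatic homotopy theory}, Invent. Math. 228 (2022).

\bibitem[DG]{DG} B.~Drew and M.~Gallauer, \emph{The universal six-functor formalism}, Ann. K-Theory 7 (2022).

\bibitem[DK]{DK} A.~Dauser and J.~Kuijper, \emph{Uniqueness of six-functor formalisms}, arXiv:2412.15780.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[HL]{HL} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[HM]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[LZ]{LZ} Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

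\bibitem[Man]{Mann} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem[MW]{MW} L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category theory}, arXiv:2111.14495.

\bibitem[Rob]{Robalo} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem[Sch]{Scholze} P.~Scholze, \emph{Six-functor formalisms}, lecture notes.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Zav]{Zavyalov} B.~Zavyalov, \emph{Poincar\'e duality in abstract 6-functor formalisms}, arXiv:2301.03821.

\end{thebibliography}

\end{document}
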